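\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Li}{\operatorname{Li}_2}

\begin{document}

\title{Integrality of Reduced Open Gromov-Witten Invariants on K3 Surfaces with Boundary on Curves of Any Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the multiple cover formula and the integrality conjectured by Y.-S. Lin for the reduced disc invariants of a K3 surface. The boundary condition is any smooth holomorphic curve, and the relative class is any class off the walls. The formula is deduced from a factorization theorem for the wall-crossing of Maslov index zero discs in symplectic $4$-manifolds.
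\end{abstract}

\section{Introduction}
Because of multiple covers, Gromov-Witten invariants are rational numbers rather than integers. On a Calabi-Yau $3$-fold the denominators in genus zero are explained by the Aspinwall-Morrison formula \cite{AM}: one has $N_{\beta}=\sum_{d}d^{-3}n_{\beta/d}$ with integers $n_\beta$. This is part of the Gopakumar-Vafa formula, proved by Ionel and Parker \cite{IP}. For holomorphic discs one expects the same statement with $d^{-2}$ in place of $d^{-3}$, up to signs.

Let $L$ be a smooth holomorphic curve in a K3 surface $X$. It is special Lagrangian for a circle of complex structures in the twistor line. Counting discs in this circle, Lin \cite{L0,L1,L2} defined reduced open Gromov-Witten invariants $\tilde\Omega(\gamma)$ for $\gamma\in H_2(X,L)$, and conjectured that they satisfy such a multiple cover formula \cite[Conjecture 3.10]{L2}. He proved this for rational $L$ \cite[Theorem 3.12]{L2}, by crossing walls from a K3 surface on which the invariant vanishes and applying the Yau-Zaslow formula for all classes \cite{KMPS}. For the fibres of an elliptic K3 surface with $24$ nodal fibres and $\partial\gamma\ne0$, he identified a Floer theoretic version of the invariants with tropical counts \cite{L3}, to which the integrality theorems of \cite{R,KS} apply. For curves of any genus, Iacovino \cite{I} gave a construction of rational disc counts satisfying the Kontsevich-Soibelman wall-crossing formula. We know of no integrality theorem for these counts when $L$ has genus at least two. The method of \cite{L2} does not cover this case, even for $\partial\gamma=0$. It needs a K3 surface on which $L$ and a lift of $\gamma$ are both algebraic, and the Hodge index theorem forbids this when they span a positive definite lattice.

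In this paper we prove the conjecture for every genus (Theorem \ref{main}). For every class $\gamma$ off the walls, with $\partial\gamma$ zero or not,
\begin{align}\label{mcf}
\tilde\Omega(\gamma)=\sigma(\gamma)\sum_{d\delta=\gamma}\frac{1}{d^2}\,\Omega(\delta),\qquad \Omega(\delta)\in\Z,
\end{align}
where $\sigma=\pm1$ is the quadratic refinement attached to the spin structure of $L$. For rational $L$ we have $\sigma=1$, and (\ref{mcf}) is the formula of \cite{L2}. The proof uses no closed invariants and no fibration.

The outline, which is to isolate a simple curve, compare it with a model and argue by induction on area, is that of Ionel and Parker. There is an additional difficulty in our situation. The boundary of a simple disc may cross itself in the surface $L$, and no small perturbation removes the crossings. Arbitrary trees of copies of the disc can then be joined at the crossings, and all of them enter the count. We pass to a cyclic cover of a neighbourhood of the disc, in which its lifts are embedded, and perturb there without respecting the deck group. An algebraic lemma brings integrality back down. This step is analogous to the use of covering quivers by Weist \cite{W}.

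Besides standard facts on holomorphic curves, we quote three results. They are the Kuranishi structures with which the invariants are defined (Theorem \ref{kur}), Lin's computation for the Ooguri-Vafa space (Theorem \ref{ov}), and a theorem of Kontsevich and Soibelman on $q$-series (Theorem \ref{ks}).

Section two sets up the moduli spaces and their orientations. Section three defines the invariants and the wall-crossing transformations, and computes the contribution of an embedded disc. Section four treats immersed discs and proves (\ref{mcf}).

\section{Holomorphic Discs in Families}
\subsection{The Twistor Family}\label{twistor}
Let $X$ be a K3 surface with a Ricci-flat K\"ahler form $\omega$ and a holomorphic $2$-form $\Omega_X$ such that $2\omega^2=\Omega_X\wedge\bar\Omega_X$. The equator of the twistor line consists of complex structures $J_\vartheta$, $\vartheta\in S^1$, with K\"ahler forms and holomorphic $2$-forms
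\begin{align*}
\omega_\vartheta=-\mathrm{Im}(e^{-i\vartheta}\Omega_X),\qquad \Omega_\vartheta=\omega-i\,\mathrm{Re}(e^{-i\vartheta}\Omega_X).
\end{align*}
A smooth holomorphic curve $L\subset X$ is special Lagrangian for each of them, so its Maslov index vanishes. Put $Z_\gamma=\int_\gamma\Omega_X$. A class $\gamma$ can contain a stable $J_\vartheta$-holomorphic disc only if $Z_\gamma\neq0$ and $\vartheta$ equals $\vartheta_\gamma:=\mathrm{Arg}\,Z_\gamma+\pi/2$. A class $\beta\in H_2(X)$ can contain a stable $J_\vartheta$-holomorphic sphere only if, in addition, $[\omega]\cdot\beta=0$. See \cite[Section 2]{L2}.

\subsection{Moduli Spaces of Discs}
We need a more flexible setting. Let $(M,\varpi)$ be a symplectic $4$-manifold, possibly non-compact. Let $L\subset M$ be a properly embedded, oriented, spin Lagrangian surface with vanishing Maslov index. Fix $E>0$ and let $D$ be the closed unit disc. From now on a \emph{disc} is a non-constant pseudo-holomorphic map $(D,\partial D)\to(M,L)$ of area at most $E$, and similarly for a \emph{sphere}.

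\begin{definition}
Let $\J=\{J_t\}_{t\in P}$ be a smooth family of $\varpi$-tame almost complex structures, where $P$ is a compact interval or rectangle. It is \emph{confined} if all its discs and spheres lie in one compact subset of $M$. A parameter $t$ is \emph{quiet} if $J_t$ has no discs and no spheres. A path is \emph{admissible} if it is confined, has no spheres, and has quiet endpoints.
\end{definition}

For confined $\J$ and $0<\varpi(\gamma)\le E$, let $\M_\gamma(\J)$ be the compact moduli space of pairs consisting of $t\in P$ and a stable $J_t$-holomorphic disc of class $\gamma$. Let $\M_{1,\gamma}(\J)$ be the version with a boundary marked point, and let $\pi$ denote the projections to $P$. We write $\Sigma(\J)$ for the finite set of $\gamma$ with $\M_\gamma(\J)\ne\emptyset$.

The following consequence of Gromov compactness will be used repeatedly. Let $M'$ be a relatively compact open set containing all discs and spheres of $\J$. Then any family $\J'$ which is $C^\infty$-close enough to $\J$ on the closure of $M'$ is confined in $M'$, and its stable maps there are Gromov close to those of $\J$. In particular $\Sigma(\J')\subset\Sigma(\J)$, quiet endpoints remain quiet, and no new classes of stable spheres appear. A \emph{small perturbation} always means such a family on such an $M'$.

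\begin{thm}[{\cite[Sections 3, 5, 11, 14]{F1}, \cite[Sections 4, 6]{F2}, \cite{L1}}]\label{kur}
The moduli spaces carry oriented Kuranishi structures and arbitrarily small transversal continuous families of multisections with the following properties.
\begin{enumerate}
\item $\M_\gamma(\J)$ has dimension $\dim P-1$. The data on $\M_{1,\gamma}(\J)$ are pulled back from it by the forgetful map.
\item The maps $\pi:\M_\gamma(\J)\to P$ and $(\pi,ev):\M_{1,\gamma}(\J)\to P\times L$ are submersive on the perturbed zero sets.
\item Apart from the part over $\partial P$, the boundary of $\M_\gamma(\J)$ has two pieces. The boundary of type I is
\begin{align*}
\Big(\bigcup_{\gamma_1+\gamma_2=\gamma}\M_{1,\gamma_1}(\J)\times_{P\times L}\M_{1,\gamma_2}(\J)\Big)\big/\Z_2
\end{align*}
and carries the fibre product data. The boundary of type II consists of stable spheres with a marked point on $L$ whose class maps to $\gamma$.
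\item Such data chosen over $\partial P$ extend over $P$.
\end{enumerate}
\end{thm}

This is the framework of \cite{L1,L2}. The references take $L$ compact. However, the construction involves only maps close to the moduli spaces, and it uses $\varpi$ and the global geometry only to know that these spaces are compact. It therefore applies to confined families. For the same reason the data can be restricted to neighbourhoods of the discs in $M$ and of their boundaries in $L$. They can also be pulled back to a covering of $M$ of finite degree $p$: all domains are simply connected, so every chart has exactly $p$ lifts.

\subsection{Orientation and Quadratic Refinement}\label{orient}
We orient the moduli spaces by the spin structure of $L$ \cite[Chapter 8]{FOOO}. Changing it by $w\in H^1(L;\Z_2)$ multiplies the orientation of $\M_\gamma$ by $(-1)^{w(\partial\gamma)}$.\footnote{A relative spin structure is used in \cite{L2}. Any such choice changes our orientations by a character $H_2(X,L)\to\{\pm1\}$, which can be absorbed into $\sigma$.}

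Let $c$ be an immersed loop in $L$ with $m$ transverse double points. Put $s(c)=-1$ if the tangent framing of $c$ lifts to a loop in the spin bundle, and $s(c)=1$ otherwise. By \cite{J} there is a unique function $\sigma:H_1(L)\to\{\pm1\}$ with
\begin{align}\label{sigma}
\sigma([c])=(-1)^m s(c),\qquad \sigma(a+b)=(-1)^{a\cdot b}\sigma(a)\sigma(b).
\end{align}
We write $\sigma(\gamma)$ for $\sigma(\partial\gamma)$. Note that $\sigma(k\gamma)=\sigma(\gamma)^k$.

\subsection{Generic Paths}
A disc is \emph{simple} if its injective points are dense. A disc in a path is \emph{regular} if its linearized operator, including the variation of $t$, is surjective. A \emph{cover} of $u$ is a map $u\circ\varphi$ with $\varphi$ a non-constant finite Blaschke product.

\begin{lem}\label{generic}
A confined path with quiet endpoints has arbitrarily small admissible perturbations, with the same endpoints, for which all but countably many times are quiet and the following holds at every other time $t$. There is a regular simple immersed disc $u$, with finitely many non-injective points, such that every $J_t$-disc is a cover of $u$.
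\end{lem}
We call such paths \emph{generic}.
\begin{proof}
We apply the Sard-Smale theorem to the universal moduli spaces over the space of paths \cite[Chapter 3]{MS}. Simple spheres have expected dimension $-1$, so generically there are no spheres. Simple discs are generically regular and form a $0$-manifold, hence a countable set.

Conditions on holomorphic jets at finitely many distinct interior or boundary points are transverse on the universal moduli space of simple discs \cite[Section 3]{Z}. The proof only varies $J$ near injective points, so it applies to tame paths. Simple discs with the following features therefore have the indicated dimensions, and generically do not occur:
\begin{center}
\begin{tabular}{ll}
an interior, resp.\ boundary, critical point & $-2$, resp.\ $-1$\\
an interior point meeting $L$ non-transversally & $-1$\\
an interior and a boundary point with the same image & $-1$\\
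an interior, resp.\ boundary, tangential double point & $-2$, resp.\ $-1$.
\end{tabular}
\end{center}
So a simple disc $u$ is immersed, and the set $F\subset u(D)$ formed by its multiple points and its interior intersections with $L$ is finite.

Next consider pairs of simple discs at the same time with $u_1(D)\not\subset u_2(D)$. Their universal moduli space is regular. Indeed, variations of $J$ near an injective point of $u_1$ outside $u_2(D)$ kill the first component of a cokernel element, and variations near an injective point of $u_2$ then kill the second. The expected dimension is $-1$. So generically all simple discs at a given time have the same image.

Let $v$ be any $J_t$-disc. By Lazzarini \cite{La1,La2}, $v$ has finite fibres, and there are finitely many simple discs whose images have union $v(D)$ and of whose classes $[v]$ is a positive integral combination. Hence there is a simple $J_t$-disc $u$, and $v(D)=u(D)$ for any such $u$. The map $\varphi=u^{-1}\circ v$ is defined and holomorphic off the finite set $v^{-1}(F)$, and sends boundary points to boundary points. At a point $w$ of this finite set, its cluster set is connected and contained in the finite set $u^{-1}(v(w))$. So $\varphi$ extends continuously to $D$ and is a Blaschke product.
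\end{proof}

\section{The Reduced Open Gromov-Witten Invariants}
\subsection{Wall-Crossing Transformations}
For a confined family, integration along the fibres defines $1$-forms
\begin{align*}
A_\gamma=Corr_*(\M_\gamma(\J);tri,\pi)(1)
\end{align*}
on $P$, in the notation of \cite{F1}. For a path, $\int_PA_\gamma$ is the virtual number of discs of class $\gamma$. The next proposition restates the wall-crossing computations of \cite{L1,I} in the form we need.

\begin{prop}\label{flat}
There is a universal sign $\epsilon_0$ with the following property. Put $\langle\gamma_1,\gamma_2\rangle=\epsilon_0\,\partial\gamma_1\cdot\partial\gamma_2$. If $P$ is a rectangle and $\M_\gamma(\J)$ has no boundary of type II, then
\begin{align}\label{mc}
dA_\gamma=\frac12\sum_{\gamma_1+\gamma_2=\gamma}\langle\gamma_1,\gamma_2\rangle A_{\gamma_1}\wedge A_{\gamma_2}.
\end{align}
\end{prop}
\begin{proof}
By Stokes' formula \cite[Proposition 4.2]{F1}, $dA_\gamma$ is, up to sign, the fibre integral over the boundary of type I. Let $Z_1,Z_2$ be branches of the perturbed zero sets in charts of $\M_{\gamma_1},\M_{\gamma_2}$. By Theorem \ref{kur}, the corresponding zero set in the boundary consists of pairs $(v_1,v_2)\in Z_1\times_PZ_2$ together with boundary points $w_1,w_2$ such that $v_1(w_1)=v_2(w_2)$. It has the same dimension as $Z_1\times_PZ_2$, and the weights and forms to be integrated are pulled back from there. Over a regular value of the projection the two boundary loops are transverse. The signed number of preimages is then $\partial\gamma_1\cdot\partial\gamma_2$, up to a sign fixed by the orientation conventions. By Sard's theorem the integral is $\langle\gamma_1,\gamma_2\rangle A_{\gamma_1}\wedge A_{\gamma_2}$. The factor $\frac12$ comes from $\Z_2$.
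\end{proof}

Let $\mathfrak g$ be the real Lie algebra with basis $e_\gamma$, $0<\varpi(\gamma)\le E$, and bracket
\begin{align*}
[e_{\gamma_1},e_{\gamma_2}]=\langle\gamma_1,\gamma_2\rangle e_{\gamma_1+\gamma_2},
\end{align*}
where $e_\gamma=0$ if $\varpi(\gamma)>E$. Its finitely generated subalgebras are nilpotent, so the group $\exp\mathfrak g$ is defined. It contains the Kontsevich-Soibelman transformations
\begin{align*}
K_\gamma=\exp\Big(\sum_{k\ge1}\frac{\sigma(\gamma)^k}{k^2}e_{k\gamma}\Big).
\end{align*}
Put $A=\sum A_\gamma e_\gamma$. For an admissible path, let $\Hol(\J)\in\exp\mathfrak g$ be the final value of the solution of $dh=Ah$ starting at $1$.

Equation (\ref{mc}) says that the connection $A$ is flat. By Theorem \ref{kur}(4), $\Hol(\J)$ is therefore independent of the choices, and is invariant under confined homotopies through admissible paths. In particular it is invariant under small perturbations. It is multiplicative when the path is cut at a quiet time. When $M$ is replaced by an open subset, the map on relative homology preserves areas, $\langle\,,\rangle$ and $\sigma$, so it respects holonomies and the elements $K_\gamma$.

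\subsection{Definition of the Invariants}\label{definv}
We return to the twistor family of Section \ref{twistor}.

\begin{definition}\label{walls}
A class $\gamma\in H_2(X,L)$ with $Z_\gamma\neq0$ is \emph{off the walls} if
\begin{enumerate}
\item[(I)] $\langle\gamma_1,\gamma_2\rangle=0$ whenever $\gamma=\gamma_1+\gamma_2$ and both $\gamma_i$ contain stable $J_{\vartheta_\gamma}$-holomorphic discs, and
\item[(II)] $[\omega]\cdot\beta\neq0$ for every $\beta\in H_2(X)$ which maps to $\gamma$.
\end{enumerate}
\end{definition}
If $\partial\gamma\ne0$ then (II) is empty, and (I) holds away from the walls of marginal stability. If $\partial\gamma=0$ then (I) is automatic, and (II) is the hypothesis of \cite[Theorem 3.12]{L2}. Joining $d$ copies of a stable disc at a point of $L$ gives a stable disc of $d$ times the class. Hence, if $\gamma=d\delta$ is off the walls with $d\geq1$, then so is $\delta$.

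Take $\varpi=\omega_{\vartheta_\gamma}$ and $E=|Z_\gamma|$. The form $\varpi$ tames $J_\vartheta$ for $\vartheta$ near $\vartheta_\gamma$. Only finitely many classes occur there, each at a single angle. So there is an interval $I$ around $\vartheta_\gamma$ in which every other angle is quiet. The reduced open Gromov-Witten invariant of \cite{L1,L2} is
\begin{align*}
\tilde\Omega(\gamma)=Corr_*(\M_\gamma(\{J_\vartheta\});tri,tri)(1)=\int_IA_\gamma .
\end{align*}
For $\gamma$ off the walls there is no boundary of type II and the right side of (\ref{mc}) vanishes, so this number does not depend on the choices. It may depend on $[\omega]$, which we omit from the notation. If $Z_\gamma=0$ the moduli space is empty and $\tilde\Omega(\gamma)=0$.

The same definition applies to the Ooguri-Vafa space.

\begin{thm}[{\cite{L1}; see \cite[Section 4.1]{L0}, \cite[Theorem 3.11]{L2}}]\label{ov}
Let $L$ be a smooth fibre of the Ooguri-Vafa space with its translation invariant spin structure, and let $\gamma_e$ be the class of the Lefschetz thimble. The discs in the classes $k\gamma_e$, $k\geq1$, are the covers of one embedded disc, which is regular in the $S^1$-family, and $\tilde\Omega(k\gamma_e)=(-1)^{k-1}/k^2$.
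\end{thm}
Here $\sigma(\gamma_e)=-1$, so the value is $-\sigma(\gamma_e)^k/k^2$.

\subsection{The Contribution of an Embedded Disc}
Let $u$ be an embedded $J_0$-disc in a path $\{J_t\}$. Its interior is allowed to meet $L$. Its tangent bundle has Maslov index $2$, so its normal bundle has Maslov index $-2$. Trivialize a complex normal bundle accordingly, and exponentiate using a metric for which $L$ is totally geodesic. This gives coordinates $(z,\xi)\in\C^2$ near $u(D)$ in which $u(z)=(z,0)$, the structure $J_0$ is standard at the points of $D\times0$, and the sheet of $L$ through $u(\partial D)$ is
\begin{align*}
\Lambda=\{|z|=1,\ z\xi\in\R\}.
\end{align*}
For small $t$, the equation for a $J_t$-holomorphic map $v(w)$ near $D\times 0$ reads
\begin{align*}
v_{\bar w}+Q(v;t)\overline{v_w}=0,
\end{align*}
where $Q$ is a complex $2\times2$ matrix with $Q(z,0;0)=0$ for $|z|\le1$. Conversely, any such $Q$ defines a path of almost complex structures near $D\times 0$. Write the part of $Q_{21}$ which is linear in $(\xi,t)$ as $\ell(z,\xi)+ty(z)$, with $\ell$ real linear in $\xi$. The normal operator is
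\begin{align*}
\mathbf D\xi=\xi_{\bar z}+\ell(z,\xi),\qquad z\xi\in\R\text{ on }\partial D.
\end{align*}
A real Cauchy-Riemann operator on a line bundle of negative Maslov index is injective \cite[Theorem C.1.10]{MS}. So $\mathbf D$ is injective with one-dimensional cokernel. The tangential operator is surjective, so $u$ is regular exactly when $y\notin\operatorname{im}\mathbf D$.

The next lemma adapts to discs a rescaling argument known for closed curves \cite{T,DW}. The \emph{degree} of a disc with boundary on $\Lambda$ is the winding number of its $z$-coordinate along $\partial D$.

\begin{lem}\label{rigid}
Let $Q_s$, $s\in[0,1]$, be a smooth family of such matrices with $y_s\notin\operatorname{im}\mathbf D_s$ for all $s$, and let $n\geq 1$. There are a neighbourhood $U$ of $D\times0$ and $\varepsilon>0$ with the following property for all $s$ and $|t|\le\varepsilon$. There are no spheres in $U$, and every disc in $(U,\Lambda)$ of degree at most $n$ has $t=0$ and image in $D\times0$.
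\end{lem}
\begin{proof}
Let $\rho=|z|^2+B|\xi|^2$. At a point of $D\times0$ with $t=0$, the Levi form of $\rho$ on a vector $V=(V_z,V_\xi)$ differs from the standard one by at most $C|V_\xi||V|$. Here $C$ is independent of $B$, because $d\rho=d|z|^2$ at such a point. So for large $B$, the function $\rho$ is strictly plurisubharmonic near $D\times0$ for all $s$ and small $t$. This excludes spheres. By the maximum principle, it also shows that a disc with $|\xi|\le r$ satisfies $|z|^2\le1+Br^2$.

If the lemma fails, there are discs $v_j=(z_j,\xi_j)$ of degree at most $n$, at parameters $(s_j,t_j)$, such that
\begin{align*}
0<r_j:=\max(|t_j|,\sup|\xi_j|)\to0 .
\end{align*}
We may assume that $s_j\to s$ and $t_j/r_j\to\tau$. Put $Q^0_s(z)=Q_s(z,0;0)$, which vanishes to infinite order along $|z|=1$. Let $\psi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Replace $Q_{s_j}$ by
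\begin{align*}
(Q_{s_j}-Q_{s_j}^0)+\psi\big((|z|-1)/r_j\big)Q_{s_j}^0 .
\end{align*}
For large $j$ this changes nothing on the image of $v_j$, and the last term is $o(r_j)$ in every $C^k$ norm. Now divide the coordinate $\xi$ by $r_j$. This multiplies $Q_{21}$ by $r_j^{-1}$ and $Q_{12}$ by $r_j$. Near $\{|z|\le1,|\xi|\le1\}$ the rescaled structures converge smoothly to a structure $J_\infty$, whose holomorphic maps are the solutions of
\begin{align}\label{limit}
z_{\bar w}=0,\qquad \xi_{\bar w}+\big(\ell_s(z,\xi)+\tau y_s(z)\big)\overline{z_w}=0 .
\end{align}

Let $\lambda_z=\frac12|z|^2d\arg z$, define $\lambda_\xi$ likewise, and put $\lambda=(B'+|\xi|^2)\lambda_z+\lambda_\xi$. Then
\begin{align*}
d\lambda(V,J_\infty V)\ge B'|V_z|^2+|V_\xi|^2-C'|V_z||V|,
\end{align*}
so $d\lambda$ tames $J_\infty$ for large $B'$. Moreover $\lambda|_\Lambda=\frac12B'\,d\arg z$. So $\Lambda$ is Lagrangian, and a disc of degree $k$ has area $\pi B'k$. A subsequence of the rescaled discs therefore converges to a non-constant stable $J_\infty$-holomorphic disc without sphere components.

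Let $(\varphi,\xi)$ be a non-constant component. It has positive area, so $\varphi$ is a Blaschke product of some degree $k\ge1$. The trace $\xi^\sharp(z)=\sum_{\varphi(w)=z}\xi(w)$, taken with multiplicities, is continuous and satisfies the boundary condition. By (\ref{limit}) it solves $\mathbf D_s\xi^\sharp=-k\tau y_s$ away from the branch values, and hence everywhere. Since $y_s\notin\operatorname{im}\mathbf D_s$, we get $\tau=0$. Then $\xi$ is in the kernel of a real Cauchy-Riemann operator of Maslov index $-2k$, so $\xi=0$.

Thus $t_j/r_j\to0$ and $\sup|\xi_j|/r_j\to0$, which contradicts the definition of $r_j$.
\end{proof}

\begin{prop}\label{embedded}
Let $\{J_t\}$ be an admissible path, and assume that the $J_0$-discs are the covers of one regular embedded disc $u$. Then all small $t\ne0$ are quiet, and the holonomy over a small interval around $0$ is $K_{[u]}^{\pm1}$.
\end{prop}
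\begin{proof}
By Gromov compactness, for small $t$ all discs lie close to $u(D)$ and have boundary close to $u(\partial D)$. So we may work in the coordinates above, with boundary condition $\Lambda$. Let $Q_0$ be the matrix of the given path. Let $Q_1$ be the matrix of the twistor family near the Ooguri-Vafa disc. After replacing $\xi$ by $-\xi$ in the second model if necessary, the two orientations of $\Lambda$ agree.

Let $\eta_s$ be a smooth family of generators of the $L^2$-orthogonal complements of the images of $\mathbf D_s=(1-s)\mathbf D_0+s\mathbf D_1$, with $(\eta_0,y_0)>0$. After reversing $t$ in the second model if necessary, $(\eta_1,y_1)>0$ as well. Extend $\eta_s$ smoothly beyond $D$ and put
\begin{align*}
Q_s=(1-s)Q_0+sQ_1+Cs(1-s)\,t\begin{pmatrix}0&0\\ \eta_s(z)&0\end{pmatrix}.
\end{align*}
For large $C$ we have $(\eta_s,y_s)>0$ for all $s$. So Lemma \ref{rigid} applies with $n=\lfloor E/\varpi([u])\rfloor$.

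All these structures agree with $J_0$ along $D\times0$ at $t=0$. Hence $\varpi$ tames them once $U$ is a thin tubular neighbourhood and $\varepsilon$ is small, and a disc of degree $k$ then has area $k\varpi([u])$. We obtain a family over $[0,1]\times[-\varepsilon,\varepsilon]$ which is confined in $U$, has no spheres, and is quiet for $t\neq0$. The pairing vanishes on multiples of $[u]$. By (\ref{mc}), the counts $\int A_{k[u]}$ at $s=0$ and at $s=1$ are equal.

The annulus $\Lambda$ has two spin structures, distinguished by $\sigma([u])$. If $\sigma([u])=-1$, Theorem \ref{ov} shows that the counts are $\pm(-1)^k/k^2$, with a sign independent of $k$. The other spin structure multiplies them by $(-1)^k$. In both cases they equal $\pm\sigma([u])^k/k^2$.
\end{proof}

\section{Multiple Cover Formula and Integrality}
\subsection{An Algebraic Lemma}
Let $\Li(y)=\sum_{k\geq1}y^k/k^2$ and
\begin{align*}
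(y;q)_\infty=\prod_{j\ge0}(1-q^jy)=\exp\sum_{k\ge1}\frac{y^k}{k(q^k-1)} .
\end{align*}
A power series in finitely many variables $x=(x_i)$ is an \emph{admissible series} if it equals $\prod_{a\ne0}\prod_{j\in\Z}(q^{j/2}x^a;q)_\infty^{c_{a,j}}$, where the $c_{a,j}$ are integers and, for each $a$, only finitely many are non-zero.

\begin{thm}[{\cite[Section 6.1, Theorem 9]{KS}}]\label{ks}
Let $B$ be a symmetric integral matrix. If $\sum_aF_ax^a$ is an admissible series, then so is $\sum_a(-q^{1/2})^{a^TBa}F_ax^a$.
\end{thm}

Fix $n\ge1$ and a prime $p>n$. The group $\Delta=\Z/p$ acts on $\Z^\Delta$ by permuting the coordinates. Write $|a|=\sum_g a_g$ and $\mathbf 1=(1,\dots,1)$. Let $\chi$ be a $\Delta$-invariant integral bilinear form with $\chi(a,\mathbf 1)=0$ for all $a$, and let $\kappa=\pm1$. Put
\begin{align}\label{chi}
\langle a,b\rangle=\chi(a,b)-\chi(b,a),\qquad\sigma(a)=\kappa^{|a|}(-1)^{\chi(a,a)}.
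\end{align}
As before, these data define a Lie algebra with basis $e_a$, where $a\in\Z_{\ge0}^\Delta$ and $0<|a|\le n$, and group elements $K_a$.

\begin{lem}\label{fold}
Let $\sum_a\alpha_a(t)e_a\,dt$ be a $\Delta$-invariant connection on an interval, whose holonomy is a product of elements $K_a^{\pm1}$. Then there are integers $m_k$ such that
\begin{align*}
\frac1p\sum_a\Big(\int\alpha_a\,dt\Big)T^{|a|}\equiv\sum_{k=1}^n m_k\Li(\kappa^kT^k)\mod T^{n+1}.
\end{align*}
\end{lem}
The product is not assumed to have any symmetry.
\begin{proof}
The automorphism $e_a\mapsto\kappa^{|a|}e_a$ reduces us to the case $\kappa=1$. Let $\mathfrak m$ be the space of real power series in $(x_g)_{g\in\Delta}$ without constant term, modulo terms of degree greater than $n$. Let $\partial_a$ be the derivation $x^b\mapsto\chi(a,b)x^b$. Consider the vector fields
\begin{align*}
V_a(S)=x^a\exp(\partial_aS),\qquad S\in\mathfrak m .
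\end{align*}
The derivative of $V_b$ along $V_a$ is $(\chi(b,a)+\partial_a\partial_bS)V_{a+b}$. Hence $[V_a,V_b]=-\langle a,b\rangle V_{a+b}$. Each coefficient of $V_a(S)$ depends only on coefficients of $S$ of lower degree, so all linear combinations of these fields are complete. They therefore generate a left action of our group on $\mathfrak m$.

We claim that $K_b^{\pm1}$ preserves the lattice $\mathcal A=\bigoplus_a\Z\Li(x^a)\subset\mathfrak m$. This is a quasi-classical form of the fact that quantum admissible series form a group \cite[Section 6]{KS}, and we derive it from Theorem \ref{ks}. Let $S_0=\sum n_a\Li(x^a)\in\mathcal A$ and $c=\chi(b,b)$. Then $K_b^{\pm1}S_0$ is the value at $\tau=\pm1$ of the solution of
\begin{align}\label{hj}
\frac{dS}{d\tau}=\sum_{k\ge1}\frac{(-1)^{ck}}{k^2}x^{kb}\exp(k\partial_bS),\qquad S|_{\tau=0}=S_0.
\end{align}
Define an operator $Y$ by $Yx^a=(-q^{1/2})^{c+2\chi(b,a)}x^{a+b}$, so that
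\begin{align*}
Y^kx^a=(-q^{1/2})^{ck^2+2k\chi(b,a)}x^{a+kb}.
\end{align*}
Put $F_0=\prod(x^a;q)_\infty^{n_a}$ and $F_\tau=(Y;q)_\infty^\tau F_0$. The series $F_{\pm1}$ is obtained from the admissible series $(y;q)_\infty^{\pm1}F_0(x)$ by twisting with the quadratic form $ck^2+2k\chi(b,a)$ and then setting $y=x^b$. So it is an admissible series by Theorem \ref{ks}. With $q^{1/2}=e^{\hbar/2}$, the series $W=\hbar\log F_\tau$ satisfies
\begin{align*}
\frac{dW}{d\tau}=\sum_{k\ge1}\frac{\hbar\,(-q^{1/2})^{ck^2}}{k(q^k-1)}\,x^{kb}\exp\Big(\frac{e^{k\hbar\partial_b}-1}{\hbar}W\Big).
\end{align*}
By induction on the degree, the coefficients of $W$ are regular at $\hbar=0$, and $W|_{\hbar=0}$ solves (\ref{hj}). Since $\hbar\log(q^{j/2}x^a;q)_\infty$ tends to $\Li(x^a)$, the claim follows.

Now let $h(t)$ be the parallel transport of the given connection, and put $S_t=h(t)\cdot0$. Then $\frac{d}{dt}S_t=\sum\alpha_a(t)V_a(S_t)$. This equation is $\Delta$-invariant, so $S_t$ is $\Delta$-invariant. The sum of the translates of any $b$ is $|b|\mathbf 1$, and $\chi(a,\mathbf 1)=0$. Hence $\partial_aS_t$ vanishes when all $x_g$ are set equal to $T$. The final value $S$ of $S_t$ therefore satisfies
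\begin{align*}
S(T,\dots,T)=\sum_a\Big(\int\alpha_a\,dt\Big)T^{|a|}.
\end{align*}
By the claim, $S=\sum n_a\Li(x^a)$ with integers $n_a$. These are unique, so they are constant on $\Delta$-orbits. Every orbit with $0<|a|\le n<p$ has $p$ elements. Thus $m_k=\frac1p\sum_{|a|=k}n_a$ is an integer.
\end{proof}

\subsection{The Factorization Theorem}
\begin{thm}\label{factor}
For every admissible path $\J$, the holonomy $\Hol(\J)$ is a finite product of elements $K_\gamma^{\pm1}$ with $\gamma\in\Sigma(\J)$.
\end{thm}
\begin{proof}
Keep $E$ fixed. Let $\mathcal P(\mu)$ be the assertion of the theorem for all $(M,\varpi,L)$ and all admissible paths whose discs have area at least $\mu$. It is trivial for $\mu>E$. Every admissible path satisfies the hypothesis for some $\mu>0$. So it suffices to deduce $\mathcal P(\mu)$ from $\mathcal P(2\mu)$.

A small perturbation preserves the holonomy and does not enlarge $\Sigma(\J)$, so we may assume that $\J$ is generic. Quiet times are then open and dense. By compactness of the interval and multiplicativity, it is enough to treat $[t_-,t_+]$, where $t_\pm$ are arbitrary quiet times in a sufficiently small neighbourhood of a given non-quiet time $t_0$. Let $u$ be the disc at $t_0$ given by Lemma \ref{generic}, and put $n=\lfloor E/\varpi([u])\rfloor$.

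\emph{Step 1: the covering.} Let $z_1,\dots,z_r$ be the non-injective points of $u$. Choose a continuous $f:D\to\R$ with $f(z_j)=j$. Then $e^{2\pi if}$ descends to $u(D)$, and extends to a continuous map $\phi:N\to S^1$ on a neighbourhood $N$ of $u(D)$. For a prime $p>\max(r,n)$, consider the covering
\begin{align*}
\tilde N=\{(x,\zeta)\in N\times S^1:\zeta^p=\phi(x)\}
\end{align*}
with deck group $\Delta=\Z/p$. Pull back $\varpi$, $\J$, $L$ and its spin structure, and call the resulting Lagrangian $\tilde L$. The lifts $u_g=(u,e^{2\pi i(f+g)/p})$, $g\in\Delta$, are embeddings.

For thin $N$ the classes $[u_g]\in H_2(\tilde N,\tilde L)$ are linearly independent. This is seen by intersecting them with the lifts of a small transversal to $u(D)$ at an injective point off $L$. We identify their span with $\Z^\Delta$.

Every disc in $\tilde N$ at time $t_0$ is a cover of some $u_g$. By Gromov compactness, the following holds for $t$ near $t_0$. All stable discs in $M$ lie in a compact part of $N$. Their lifts have classes $a\in\Z_{\geq0}^\Delta$ with $0<|a|\le n$. Those with $|a|=1$ are $C^1$-close to some $u_g$ up to parametrization, and so are embedded. Take $t_\pm$ in this neighbourhood of $t_0$.

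Pull back the Kuranishi data over $[t_-,t_+]$ to $\tilde N$. The resulting connection $\tilde A$ is $\Delta$-invariant, and
\begin{align}\label{push}
\sum_{|a|=k}\tilde A_a=p\,A_{k[u]} .
\end{align}

\emph{Step 2: the holonomy in the covering.} Apply Lemma \ref{generic} to the lifted path in $\tilde N$. The perturbation need not be $\Delta$-invariant, and it does not change the holonomy. Discs with $|a|=1$ are still embedded. If such a disc occurs at some time, it is the simple disc of Lemma \ref{generic} at that time, because its class is not a proper multiple. By Proposition \ref{embedded}, that time is isolated among the non-quiet times and contributes $K_a^{\pm1}$. The set of these times is also compact, so it is finite.

Remove small intervals around them. On the remaining intervals every disc has $|a|\ge2$, and hence area at least $2\varpi([u])\geq2\mu$. So $\mathcal P(2\mu)$ applies there. We conclude that the holonomy of $\tilde A$ is a product of elements $K_a^{\pm1}$ with $a\in\Z_{\ge0}^\Delta$.

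\emph{Step 3: descent.} Perturb $u|_{\partial D}$ slightly to an immersed loop $c$ whose only singularities are $m$ transverse double points. Its lifts $c_g$ are embedded and pairwise transverse. For $g\ne h$, let $\chi([u_g],[u_h])$ be the number of points at which $c_g$ and $c_h$, in this order, cross with sign $\epsilon_0$. Put $\chi([u_g],[u_g])=-m$. The form $\chi$ is $\Delta$-invariant, and its antisymmetrization is $\langle\,,\rangle$.

The curve $c_g$ passes twice over each double point of $c$. Each time it crosses another lift, and the two crossings have opposite signs. Hence $\sum_{h\ne g}\chi([u_g],[u_h])=m$, which says that $\chi(\cdot,\mathbf 1)=0$.

Put $\kappa=\sigma([u])$. By (\ref{sigma}), the quadratic refinement of $\tilde L$ takes the value $s(c)=(-1)^m\kappa$ on $c_g$. So it agrees with $\kappa^{|a|}(-1)^{\chi(a,a)}$ on a basis. Both functions refine the same pairing, so they agree on $\Z^\Delta$.

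We are thus in the situation of (\ref{chi}). By Step 2, Lemma \ref{fold} and (\ref{push}),
\begin{align*}
\sum_k\Big(\int_{t_-}^{t_+}A_{k[u]}\Big)T^k\equiv\sum_{k=1}^nm_k\Li(\kappa^kT^k)\mod T^{n+1}
\end{align*}
with $m_k\in\Z$. The elements $e_{k[u]}$ commute, so the holonomy over $[t_-,t_+]$ in $M$ is $\prod_{k=1}^nK_{k[u]}^{m_k}$. The classes $k[u]$ belong to $\Sigma(\J)$, since they contain covers of $u$. This proves $\mathcal P(\mu)$.
\end{proof}

\subsection{Proof of the Integrality Conjecture}
The group $H_2(X,L)$ has torsion when $[L]$ is not primitive. We therefore sum over all pairs $(d,\delta)$ with $d\ge1$ and $d\delta=\gamma$. There are finitely many of them if $Z_\gamma\neq0$.

\begin{thm}\label{main}
Let $L$ be a smooth holomorphic curve of any genus in a K3 surface $X$. Fix a K\"ahler class on $X$ and a spin structure on $L$. Then there are unique integers $\Omega(\gamma)$, indexed by the classes $\gamma\in H_2(X,L)$ off the walls, such that
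\begin{align*}
\tilde\Omega(\gamma)=\sigma(\gamma)\sum_{d\delta=\gamma}\frac1{d^2}\,\Omega(\delta).
\end{align*}
\end{thm}
\begin{proof}
The formula determines real numbers $\Omega(\gamma)$ recursively. Fix $\gamma$ off the walls, and call $\delta$ a divisor if $d\delta=\gamma$ for some $d\ge1$. All divisors are off the walls. Take $\varpi$, $E$ and $I$ as in Section \ref{definv}, and put $\J=\{J_\vartheta\}_{\vartheta\in I}$. The set $\Sigma=\Sigma(\J)$ consists of the classes of stable $J_{\vartheta_\gamma}$-holomorphic discs of area at most $E$.

The path $\J$ may have spheres. Let $\J'$ be a small generic perturbation, joined to $\J$ by a small homotopy with fixed endpoints. All classes occurring in the homotopy lie in $\Sigma$. For a divisor $\delta$, condition (II) and Gromov compactness exclude boundary of type II. Condition (I) and (\ref{mc}) then give $dA_\delta=0$. Hence $\tilde\Omega(\delta)$ is the integral of $A_\delta$ along $\J'$.

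Let $\mathfrak h$ be the span of the $e_\alpha$ with $\alpha\in\Sigma$. If $\langle\alpha_1,\alpha_2\rangle\ne0$, then stable discs in these classes have intersecting boundaries, and can be joined to a stable disc of class $\alpha_1+\alpha_2$. So $\mathfrak h$ is a Lie subalgebra. It contains $\log K_\alpha$ for $\alpha\in\Sigma$, because $\Sigma$ is closed under taking positive multiples of area at most $E$.

By (I), the coefficient of $e_\delta$ vanishes on $[\mathfrak h,\mathfrak h]$. So the coefficient of $e_\delta$ in the logarithm is a homomorphism $\exp\mathfrak h\to\R$. Its value on $\Hol(\J')$ is $\int A_\delta=\tilde\Omega(\delta)$.

By Theorem \ref{factor}, $\Hol(\J')$ is a word in the $K_\alpha^{\pm1}$, $\alpha\in\Sigma$. Let $m(\alpha)\in\Z$ be the total exponent of $K_\alpha$ in this word, and let $m(\alpha)=0$ for $\alpha\notin\Sigma$. Applying the homomorphism to the word gives
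\begin{align*}
\tilde\Omega(\delta)=\sum_{k\alpha=\delta}\frac{\sigma(\alpha)^k}{k^2}m(\alpha)=\sigma(\delta)\sum_{k\alpha=\delta}\frac{m(\alpha)}{k^2}
\end{align*}
for every divisor $\delta$. By the recursion, $\Omega(\delta)=m(\delta)$ for all divisors. In particular $\Omega(\gamma)\in\Z$.
\end{proof}

The last remark of \cite{L2} asks for the enumerative meaning of the integers. The proof gives a partial answer.

\begin{cor}
In the notation of the proof, assume that all simple discs of $\J'$ are embedded. Then there are finitely many of them, and $\Omega(\gamma)$ is a signed count of those of class $\gamma$.
\end{cor}
\begin{proof}
By Proposition \ref{embedded}, the non-quiet times form a compact discrete set, and $\Hol(\J')$ has one factor $K_{[u]}^{\pm1}$ for each simple disc $u$.
\end{proof}

\begin{rmk}
As observed in \cite{I}, the product $\sigma(\gamma)\tilde\Omega(\gamma)$ does not depend on the spin structure. Hence neither does $\Omega(\gamma)$. Compactness of $X$ and $L$ was used only to confine the twistor family. So Theorem \ref{main} also holds for a properly embedded smooth curve in a non-compact hyperK\"ahler surface, provided the family is confined near the relevant angle.
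\end{rmk}

\end{document}
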